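\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fp}{\mathbb{F}_p}

\title{\vspace{-1cm}An explicit coloring of the Erd\H{o}s-R\'{e}nyi orthogonal polarity graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1.5cm}

\begin{abstract}
Peng, Tait, and Timmons proved that the Erd\H{o}s-R\'{e}nyi orthogonal polarity graph satisfies
$\chi(ER_q) \leq 2\sqrt{q} + O(\sqrt{q}/\log q)$ when $q$ is an even power of an odd prime.
We give a short, elementary proof that $\chi(ER_q) \leq 2\sqrt{q}$ for all such $q$.
The coloring is given by a formula, and one quadratic identity shows that it is proper.
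Using the same coordinates, we also confirm their conjecture that $\chi(ER_q) = O(\sqrt{q})$
for odd powers of odd primes, and we shorten their construction of a small subgraph that is not 3-colorable.
\end{abstract}

\section{Introduction}

For a prime power $q$, the \emph{Erd\H{o}s-R\'{e}nyi orthogonal polarity graph} $ER_q$ has the
$q^2+q+1$ points of $PG(2,q)$ as its vertices, with an edge between every two distinct orthogonal points.
Up to isomorphism, orthogonality of $(X_0,X_1,X_2)$ and $(Y_0,Y_1,Y_2)$ may be defined either by the
usual dot product or by
\begin{equation}\label{eq:form}
X_0Y_2 + X_2Y_0 = X_1Y_1
\end{equation}
(see \cite{mw}). As in \cite{ptt}, we take (\ref{eq:form}) as the definition.

\medskip

Brown \cite{b} and Erd\H{o}s, R\'{e}nyi, and S\'{o}s \cite{ers} used these graphs to find the asymptotics
of the Tur\'{a}n number of the 4-cycle. Hoffman's bound gives $\alpha(ER_q) \leq q^{3/2}+q^{1/2}+1$, and
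hence $\chi(ER_q) > \sqrt{q}-1$. Mubayi and Williford \cite{mw} constructed independent sets of size
$\Omega(q^{3/2})$ for every $q$, and some of their bounds were improved by Mattheus, Pavese, and
Storme \cite{mps}.

\medskip

The main result of Peng, Tait, and Timmons \cite[Theorem 1.1]{ptt} is that
$\chi(ER_q) \leq 2\sqrt{q} + O(\sqrt{q}/\log q)$ when $q$ is an odd square. They cover most of the graph
by $2\sqrt{q}$ images of independent sets under automorphisms, determine the uncovered vertices, and bound
the degrees among them. Those vertices are then colored using the probabilistic theorem of Alon,
Krivelevich, and Sudakov \cite{aks} on graphs with sparse neighborhoods. Tait and Timmons \cite{tt}
carried the same argument over to other planes, and we know of no other proof.
We use different color classes, which leave no vertex uncovered. The second stage of the argument
then disappears, and so does the error term.

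\begin{theorem}\label{th:square}
If $q = p^{2r}$ for an odd prime $p$ and an integer $r \geq 1$, then
\[
\chi(ER_q) \leq 2\sqrt{q}.
\]
\end{theorem}

The proof uses only the parallelogram law and the fact that a nonzero square is not a nonsquare.
We borrow from \cite{mw,ptt} the device of choosing one element from each pair $\{a,-a\}$, and our
coordinates are a variant of those used for the graph $G_q$ of \cite{ptt}.

\medskip

Two further results follow quickly from the same description of the graph. Neither is needed for
Theorem \ref{th:square}. The first was conjectured, with an unspecified constant, in \cite{ptt}.

\begin{theorem}\label{th:nonsquare}
If $q = p^{2r+1}$ for an odd prime $p$ and an integer $r \geq 0$, then
\[
\chi(ER_q) \leq 18\sqrt{q}.
\]
\end{theorem}

The second was obtained in \cite{ptt} for large odd $q$ by means of Weil's bound on character sums.

\begin{theorem}\label{th:small}
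For every prime power $q \geq 5$, some subgraph of $ER_q$ on at most 36 vertices is not 3-colorable.
\end{theorem}

Section 2 contains the whole proof of Theorem \ref{th:square}. Theorems \ref{th:nonsquare} and
\ref{th:small} are proved in Sections 3 and 4, and we close with some remarks in Section 5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{th:square}}

Over any finite field of odd order, the points of the plane can be listed without repetition as
\[
[x,y] = (1,\,x,\,x^2/2-y), \qquad z_m = (0,1,m), \qquad \infty = (0,0,1),
\]
where $x,y,m$ range over the field. By (\ref{eq:form}), distinct vertices $[x,y]$ and $[x',y']$ are
adjacent exactly when
\begin{equation}\label{eq:adj}
(x-x')^2 = 2(y+y').
\end{equation}
The only other edges join $z_m$ to $\infty$ and to the vertices $[m,y]$.

Now let $q$ be an odd prime power. We color $ER_{q^2}$ with the $2q$ elements of $\{0,1\}\times\fq$.
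Fix a nonsquare $\mu \in \fq$ and $\theta \in \mathbb{F}_{q^2}$ with $\theta^2=\mu$, and write each
$x \in \mathbb{F}_{q^2}$ as $x_0+x_1\theta$ with $x_0,x_1 \in \fq$. Let $P \subset \fq$ consist of $0$, $1$,
and one element from each of the remaining pairs $\{a,-a\}$, so that $-1 \notin P$ and
\begin{equation}\label{eq:half}
\mbox{if $a+b=0$, and $a,b$ are both in $P$ or both outside $P$, then $a=b=0$.}
\end{equation}

\noindent
\textbf{The coloring.} Given a vertex $[x,y]$, write
\[
y_0 = \mu^i s^2 \qquad \mbox{with $i \in \{0,1\}$ and $s \in P$.}
\]
This determines $s$, and it determines $i$ unless $y_0=0$. When $y_0=0$, take $i=0$ if $y_1 \in P$ and
$i=1$ if $y_1 \notin P$. Assign colors by
\[
[x,y] \mapsto (i,\; x_i - s), \qquad z_m \mapsto (0,\; m_0+1), \qquad \infty \mapsto (1,0).
\]

\noindent
\textbf{The coloring is proper.} The vertex $z_m$ differs in color from $\infty$. It also differs from
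each $[m,y]$, since $s \neq -1$.

Suppose that $[x,y]$ and $[x',y']$ have the same color and satisfy (\ref{eq:adj}). We show that they
are equal. Put $d = x-x'$. Equality of the colors means that
\[
y_0 = \mu^i s^2, \qquad y_0' = \mu^i s'^2, \qquad d_i = s-s'
\]
with a common $i$ and with $s,s' \in P$. Comparing the coefficients of $1$ in (\ref{eq:adj}) gives
\[
d_0^2 + \mu d_1^2 \;=\; 2\mu^i(s^2+s'^2) \;=\; \mu^i(s-s')^2 + \mu^i(s+s')^2 .
\]
Subtracting $\mu^i d_i^2 = \mu^i(s-s')^2$ leaves
\[
\mu^{1-i}\, d_{1-i}^{\,2} = \mu^i (s+s')^2 .
\]
One side is a square in $\fq$ and the other is $\mu$ times a square, so both are zero.
Thus $d_{1-i}=0$ and $s+s'=0$. By (\ref{eq:half}) we have $s=s'=0$, and therefore $x=x'$ and $y_0=y_0'=0$.
Equation (\ref{eq:adj}) now reads $y_1+y_1'=0$. The two vertices have the same $i$, so $y_1$ and $y_1'$ are
both in $P$ or both outside $P$. By (\ref{eq:half}) again, $y_1=y_1'=0$. Hence $[x,y]=[x',y']$, and
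Theorem \ref{th:square} is proved.
\hfill \ \rule{0.5em}{0.5em}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{th:nonsquare}}

Short intervals and polynomials of small degree were used by Mubayi and Williford \cite{mw} to build
independent sets, and scaling automorphisms were used in \cite{ptt} to move such sets around.
What we add is that a bounded number of scalings suffices. We begin with the prime field.

\begin{lemma}\label{le:prime}
For an odd prime $p$, the pairs $(x,y) \in \fp \times \fp^*$ can be colored with at most
$6\lceil\sqrt{3p}\,\rceil$ colors so that no two pairs of the same color, equal or not, satisfy (\ref{eq:adj}).
\end{lemma}
\begin{proof}
Write $\overline{a}$ for the representative of $a \in \fp$ in $\{0,\dots,p-1\}$. The sets
$\{a^2 : a \in \fp\}$ and $\{-1-b^2 : b \in \fp\}$ each have $(p+1)/2$ elements, so they meet.
We may therefore fix $\lambda_1=1$ and $\lambda_2,\lambda_3 \in \fp$ with $\lambda_1^2+\lambda_2^2+\lambda_3^2=0$.
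For $y \neq 0$, the three integers $\overline{4\lambda_j^2y}$ add up to a positive multiple of $p$.
Choose $j$ so that $n = \overline{4\lambda_j^2y}$ is at least $p/3$, and give $(x,y)$ the color
\[
\left( j,\;\; n \bmod 2,\;\; \left\lfloor \overline{\lambda_j x} \big/ \sqrt{p/3} \right\rfloor \right).
\]
The last entry takes at most $\lceil\sqrt{3p}\,\rceil$ values.

Suppose that $(x,y)$ and $(x',y')$ have the same color and satisfy (\ref{eq:adj}), and let
$D = \overline{\lambda_jx}-\overline{\lambda_jx'}$. Multiplying (\ref{eq:adj}) by $2\lambda_j^2$ gives
$2D^2 \equiv n+n' \pmod p$. As $n+n'$ is even, the integers $D^2$ and $(n+n')/2$ are congruent modulo $p$.
This is impossible, because
\[
0 \leq D^2 < p/3 \leq (n+n')/2 < p.
\]
\end{proof}

\medskip

Let $q=p^{2r+1}$, let $g$ generate $\fq^*$, and put $\theta=g^2$. The degree of $\fq$ over $\fp(\theta)$
is odd and at most 2, so $\fq=\fp(\theta)$. We regard each $x \in \fq$ as a polynomial
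$x_0+x_1\theta+\dots+x_{2r}\theta^{2r}$ over $\fp$. Let $U$ be the span of $1,\theta,\dots,\theta^r$,
which has $p^r$ cosets. If $d \in U$, then $d^2$ is zero or has even degree, and its coefficient of
$\theta^{2r}$ is $d_r^2$. Take $P \subset \fp$ satisfying (\ref{eq:half}).
We split the vertices $[x,y]$ into four sets and use separate colors on each.

\smallskip

\noindent
\textbf{Case 1}: $y=0$. These vertices are independent by (\ref{eq:adj}), so one color is enough.

\smallskip

\noindent
\textbf{Case 2}: $\deg y$ is odd. Color $[x,y]$ by the coset $x+U$ and by whether the leading
coefficient of $y$ lies in $P$. For two vertices of the same color, (\ref{eq:half}) shows that $2(y+y')$
is nonzero and has odd degree. Since $x-x' \in U$, equation (\ref{eq:adj}) fails. This uses at most $2p^r$ colors.

\smallskip

\noindent
\textbf{Case 3}: $\deg y$ is even and less than $2r$. The map $[x,y] \mapsto [gx,\theta y]$ preserves
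(\ref{eq:adj}) and sends these vertices injectively to vertices of Case 2. Another $2p^r$ colors suffice.

\smallskip

\noindent
\textbf{Case 4}: $\deg y = 2r$. Color $[x,y]$ by the coset $x+U$ and by the color of $(x_r,y_{2r})$ in
Lemma \ref{le:prime}. If two vertices of the same color satisfied (\ref{eq:adj}), then the coefficients of
$\theta^{2r}$ would give $(x_r-x_r')^2 = 2(y_{2r}+y_{2r}')$, contrary to the lemma.
This uses at most $6\lceil\sqrt{3p}\,\rceil p^r$ colors.

\smallskip

Finally, give $\infty$ the color of Case 1 and give all the $z_m$ one new color. Since
$p^r \leq \sqrt{q/3}$, the number of colors is at most
\[
\left(6\lceil\sqrt{3p}\,\rceil+4\right)p^r+2 \;\leq\; 6\sqrt{3q}+12p^r \;\leq\; 10\sqrt{3q} \;<\; 18\sqrt{q}.
\]
This proves Theorem \ref{th:nonsquare}.
\hfill \ \rule{0.5em}{0.5em}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{th:small}}

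For odd $q$ we use the configuration of \cite{ptt}, but find its triangles by solving linear equations.
In every characteristic, $z_a=(0,1,a)$ is adjacent to $\infty=(0,0,1)$ and to each $(1,a,t)$.
For distinct $a,b,c \in \fq$, the vertices $(1,a,t)$, $(1,b,u)$, $(1,c,v)$ form a triangle when
\[
t+u=ab, \qquad u+v=bc, \qquad v+t=ca.
\]
This system is always solvable if $q$ is odd. If $q$ is even, it is solvable when $ab+bc+ca=0$.

For odd $q \geq 5$, let $A$ be any five elements of $\fq$ and let $\mathcal{T}$ consist of all ten triples
from $A$. For even $q \geq 8$, let $A$ consist of the inverses of the nonzero elements of an additive subgroup of
order 8, and let $\mathcal{T}$ consist of the seven triples from $A$ with $a^{-1}+b^{-1}+c^{-1}=0$.
These are the lines of a Fano plane. In both cases the system is solvable for each triple in $\mathcal{T}$,
and every 2-coloring of $A$ makes some triple in $\mathcal{T}$ monochromatic.

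Let $H$ be induced by $\infty$, the vertices $z_a$ with $a \in A$, and one triangle for each triple in
$\mathcal{T}$. Then $H$ has at most $1+5+30=36$ vertices if $q$ is odd, and at most $1+7+21=29$ if $q$ is even.
In a proper 3-coloring of $H$ the vertices $z_a$ avoid the color of $\infty$, so $z_a,z_b,z_c$ share a color
for some $\{a,b,c\} \in \mathcal{T}$. Only two colors remain for the corresponding triangle, a contradiction.
\hfill \ \rule{0.5em}{0.5em}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding Remarks}

The formula in Section 2 comes from geometry, although no geometry is needed to verify it.
A vertex $[x,y]$ of color $(0,k)$ satisfies $y_0=(x_0-k)^2$, which says that it is orthogonal to
$[2k-x^q,\,y^q]$. This equation defines the affine part of a Hermitian curve whose unitary polarity commutes
with the orthogonal polarity. Such pairs of polarities were studied by Segre \cite{segre}.
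The curve induces a subgraph of maximum degree one, and the set $P$ is used to keep at most one end of each edge.
The colors $(1,k)$ arise in the same way from $[x^q+2k\theta,\,y^q]$. The first family of curves covers the vertices
for which $y_0$ is a square, and the second covers those for which $y_0$ is $\mu$ times a square.
This is why no vertex is left over.

\medskip

For odd squares $q$ we now have $\sqrt{q} \leq \chi(ER_q) \leq 2\sqrt{q}$. A smaller leading coefficient
in the upper bound would require larger independent sets than those of \cite{mps,mw}, which have
$(\frac{1}{2}+o(1))q^{3/2}$ vertices.

\begin{problem}
Determine whether $\chi(ER_q) = (2+o(1))\sqrt{q}$ as $q$ tends to infinity through even powers of odd primes.
\end{problem}

\end{document}
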